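\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\newtheorem{lm}{Lemma}[section]
\newtheorem{thm}{Theorem}[section]
\newcommand{\rmin}{\rho^{min}_{n,D}}
\newcommand{\pf}{\noindent{\bf Proof }}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{\bf Graphs with Diameter below $n/3$\\ Minimizing the Spectral Radius}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\rmin$ be the least spectral radius of a connected graph with $n$ vertices and diameter $D$. Van Dam and Kooij asked which graphs attain it. For large $n$ and $D\ge3$, the known solutions all have spectral radius below $3/\sqrt2$, where the structure theorem of Woo and Neumaier applies. This forces $D>n/3$. Here we treat the range $D<n/3$, in which the problem turns out to be a degree--diameter problem for cubic metric graphs.

If $n/D\to K>3$, we show that $\rmin=3/\sqrt2+2^{-D/(2\delta(K))+o(n)}$, where $1/\delta$ is a computable piecewise linear function. We find $\delta$, and the shape of the minimizers, for $2n/9\le D<n/3$; the shape changes at $D=10n/39$. We determine the minimizer exactly for a set of pairs $(n,D)$ of positive density. It is a subdivision of $K_{3,3}$, the Heawood graph, the Tutte $8$-cage or the Tutte $12$-cage, with one pendant path attached. Finally, we prove a Moore bound for graphs with spectral radius slightly above $3/\sqrt2$. It gives $\log_2(\rmin-3/\sqrt2)\sim-D/(2\log_2(n/D))$ whenever $\log n\ll D\ll n$.
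\end{abstract}

\section{Introduction}
Throughout, $G=(V,E)$ is a finite simple connected graph. Its {\em spectral radius} $\rho(G)$ is the largest eigenvalue of its adjacency matrix $A$. Graphs with small spectral radius have been described in three stages. Smith \cite{smith} listed those with $\rho(G)\le2$. Cvetkovi\'c, Doob and Gutman \cite{CDG} and Brouwer and Neumaier \cite{BN} extended the list up to $\sqrt{2+\sqrt5}$. Woo and Neumaier \cite{WN} showed that a graph with $2<\rho(G)\le3/\sqrt2$ is a dagger, an open quipu or a closed quipu; in particular it has at most one cycle. No such description holds beyond this point, since long subdivisions of any cubic graph have spectral radius arbitrarily close to $3/\sqrt2$.

Van Dam and Kooij \cite{DK} asked for the graphs of least spectral radius among those of order $n$ and diameter $D$. We call these graphs {\em minimizers} and denote their spectral radius by $\rmin$. The cases $D\in\{1,2,\lfloor n/2\rfloor,n-3,n-2,n-1\}$ were solved in \cite{DK}, the case $D=n-4$ in \cite{YSL}, and the case $D=n-5$ in \cite{CDK}. For fixed $e\ge6$ and large $n$, Lan, Lu and Shi \cite{LLS} found the structure of the minimizers with $D=n-e$, and determined them for $e=6,7,8$. Lan and Lu \cite{LL} and Lan and Shi \cite{LS} covered $n/2\le D\le2(n-1)/3$. For $D\ge3$, all these minimizers lie below the Woo--Neumaier threshold. The following result marks the limit of that approach.

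\medskip\noindent{\bf Theorem (Lan and Lu \cite{LL}, with \cite{WN}):}
{\it A graph with $n\ge13$ vertices and spectral radius less than $3/\sqrt2$ has diameter greater than $n/3$.}\medskip

For fixed $D$, Cioab\u{a}, van Dam, Koolen and Lee \cite{CDK2} proved $\rmin\ge(n-1)^{1/D}$ and related this bound to the degree--diameter problem; see \cite{CK} for recent progress on the latter. The bound gives no information when $D$ is much larger than $\log n$. To our knowledge, apart from a computer search for $n\le20$ in \cite{DK}, no minimizer with $3\le D<n/3$ was known.

In this paper we study the range $D<n/3$. It is governed by the following objects. Consider a finite connected multigraph $\Gamma$ with positive real edge lengths, in which every degree is $1$ or $3$ and some degree is $3$. Give each leaf the {\em radius} $r_v=0$, and each vertex $v$ of degree $3$ the radius
$$r_v=\min\{1/2,\ \mbox{the lengths of the edges joining $v$ to leaves}\}.$$
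We call $\Gamma$ a {\em network} if every edge $uv$ has length at least $r_u+r_v$. A network is regarded as a metric space containing all points of its edges. Write $w(\Gamma)$ for its total length and $d(\Gamma)$ for its diameter. Let $\Sigma\subset\mathbb R^2$ be the closure of the set of all pairs $(w(\Gamma),d(\Gamma))$, and for $K>3$ put
$$\delta(K)=\min\{d>0:(Kd,d)\in\Sigma\}.$$

\begin{thm}\label{T1}
If $n\to\infty$ and $n/D\to K\in(3,\infty)$, then
$$\rmin=\frac3{\sqrt2}+2^{-D/(2\delta(K))+o(n)}.$$
The function $1/\delta$ is positive and continuous. On each compact subinterval of $(3,\infty)$ it is piecewise linear with rational coefficients, and a finite computation determines it there.
\end{thm}

A {\em generalized $g$-gon of order $2$} is a cubic bipartite graph with diameter $g$ and girth $2g$. It exists exactly for $g=2,3,4,6$, and we denote it by $X_g$. These four graphs are $K_{3,3}$, the Heawood graph, the Tutte $8$-cage and the Tutte $12$-cage. Let $X_1$ consist of two vertices joined by three edges. Then $X_g$ has $e_g=3(2^g-1)$ edges.

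\begin{thm}\label{T2}
Let $n\to\infty$ and $n/D\to K$.
\begin{enumerate}
\item If $3<K\le39/10$, then $\rmin=3/\sqrt2+2^{-(9D-2n)/6+o(n)}$.
\item If $39/10\le K\le9/2$, then $\rmin=3/\sqrt2+2^{-(2n-3D)/24+o(n)}$.
\end{enumerate}
For large $n$, every minimizer is obtained by attaching pendant paths to a subdivision of $X_1$ if $3<K<39/10$, and to a subdivision of $X_2$ if $39/10<K\le9/2$.
\end{thm}

In particular, for a given large $D$, the excess $\rmin-3/\sqrt2$ {\em falls} by an exponential factor as $n$ grows from $3.9D$ to $4.5D$.

We next describe the exact minimizers. The {\em $\ell$-subdivision} of a multigraph replaces each edge by a path of length $\ell$. For $g\in\{2,3,4,6\}$, even $\ell\ge3g$ and $m\ge1$, choose a $2g$-cycle $Z$ of $X_g$ and a special edge on $Z$. Define $Q_g(\ell,m)$ as follows.
\begin{itemize}
\item The special edge becomes a path of length $\ell+2m+6$, with a pendant path of length $m$ attached at its middle vertex.
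\item The other edges of $Z$ become paths of length $\ell+2$.
\item The edges with exactly one end on $Z$ become paths of length $\ell-1$.
\item All remaining edges become paths of length $\ell$.
\end{itemize}

\begin{thm}\label{T3}
\begin{enumerate}
\item Let $g\in\{1,2,3,4,6\}$ and let $\ell$ be a large enough integer. For $n=(2^g-1)(3\ell-1)$ and $D=g\ell$, the unique minimizer is the $\ell$-subdivision of $X_g$.
\item Let $g\in\{2,3,4,6\}$. There are constants $c_g>0$ and $m_0$ such that, for even $\ell$ and $m_0\le m\le c_g\ell$, the graph $Q_g(\ell,m)$ is the unique minimizer for
$$n=(2^g-1)(3\ell-1)+2g+3m+4,\qquad D=g(\ell+2)+2m+2.$$
Any constant $c_2<1/4$ is allowed.
\end{enumerate}
\end{thm}

For example, fix $\varepsilon>0$. Item 2 with $g=2$ gives the minimizer for all large $n$ and all $D$ with
$$(2/9+\varepsilon)n\le D\le(10/39-\varepsilon)n,\qquad 2n-3D\equiv16\pmod{24}.$$
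This is one pair in $24$ in that range. We do not determine the exact minimizers in the other residue classes.

Our last theorem covers sublinear diameters. For real $\ell\ge3$, let $q=q(\ell)$ be the unique root in $(2,3)$ of
\begin{equation}\label{eq:q}
q^{\ell/2}=\frac{2q-1}{q-2},
\end{equation}
and put $\lambda_\ell=\sqrt q+1/\sqrt q$. For integer $\ell$ this is the spectral radius of the $\ell$-subdivision of any cubic graph. The function $\lambda_\ell$ is continuous and decreasing. By (\ref{eq:q}) we have $q-2\sim3\cdot2^{-\ell/2}$ as $\ell\to\infty$, so
\begin{equation}\label{eq:asym}
\lambda_\ell-\frac3{\sqrt2}\sim\frac{3\sqrt2}{8}\,2^{-\ell/2}.
\end{equation}

\begin{thm}\label{T4}
There are absolute constants $C$ and $k_0$ with the following properties.
\begin{enumerate}
\item If $\ell\ge3$, and $G$ has order $n$, diameter $D$ and $\rho(G)\le\lambda_\ell$, then $n\le C\ell\,2^{D/\ell}$.
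\item If $k=\log_2(n/D)\ge k_0$ and $D\ge3(k+2\log_2k+C)$, then $\lambda_{\ell_1}<\rmin\le\lambda_{\ell_2}$, where
$$\ell_1=\frac{D}{k+\log_2k-C},\qquad \ell_2=\left\lfloor\frac{D}{k+2\log_2k+C}\right\rfloor.$$
\end{enumerate}
In particular, if $D/\log n\to\infty$ and $n/D\to\infty$, then $\log_2(\rmin-3/\sqrt2)\sim-D/(2\log_2(n/D))$.
\end{thm}

The difference of $\log_2k$ between the two denominators is the familiar gap between the Moore bound and the diameter of a random cubic graph.

Section 2 translates bounds on the spectral radius into statements about networks. We prove Theorem \ref{T1} in Section 3, Theorems \ref{T2} and \ref{T3} in Section 4, and Theorem \ref{T4} in Section 5.

\section{Basic notations and Lemmas}
\subsection{Preliminary results}
A {\em branch vertex} is a vertex of degree at least $3$. A {\em pendant path} joins a branch vertex to a leaf. An {\em internal path} joins two branch vertices, which may coincide. In both cases the interior vertices have degree $2$, and length is the number of edges. Put $\beta(G)=|E|-|V|+1$.

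We call $G$ {\em trivial} if it is a path, a cycle, or a tree with one branch vertex. In a nontrivial graph, every branch vertex lies on an internal path. Since $\lambda_3<\sqrt6$, a graph with $\rho(G)\le\lambda_3$ has maximum degree at most $5$. If it is also trivial, then
\begin{equation}\label{eq:triv}
n\le 5D/2+1.
\end{equation}

We use the following elementary facts freely. Passing to a subgraph does not increase the spectral radius. Deleting a leaf or contracting an edge does not increase the diameter, and subdividing an edge increases it by at most $1$.

\begin{lm}[\cite{FH,CT,VM}]\label{poly}
A generalized $g$-gon of order $2$ with $g\ge2$ exists only for $g=2,3,4,6$, and it is then unique as a graph. Any two edges of $X_g$ lie on a common $2g$-cycle. The automorphism group of $X_g$ is transitive on the pairs formed by a $2g$-cycle and one of its edges.
\end{lm}

Hence $Q_g(\ell,m)$ does not depend on the choices made in its definition.

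\begin{lm}[\cite{BV}]\label{rand}
There is a constant $C_1$ such that, for every large even $N$, some cubic graph on $N$ vertices has diameter at most $\log_2N+\log_2\log_2N+C_1$.
\end{lm}

\subsection{Our approach}
Fix a real number $\ell\ge3$ and let $q=q(\ell)$. Write $x=\sqrt q=e^\theta$ and $\lambda=\lambda_\ell=x+1/x$. The numbers $x$ and $1/x$ are the eigenvalues of the transfer matrix used in \cite{LLS}. We replace the products of such matrices by a local condition, which also works for graphs with many cycles. Define
$$\gamma(t)=\frac1{1+q^t},\qquad h(m)=\frac1{q^{m+1}-1},\qquad \kappa=\frac{q-2}{q-1}.$$
Then $\kappa<1/2$, and (\ref{eq:q}) says that $\kappa=3\gamma(\ell/2)$. The function $\gamma$ is decreasing, and it is strictly convex on $(0,\infty)$.

A {\em labeling} of a nontrivial graph assigns real numbers to the two ends of each internal path, with sum equal to the length of that path. It is {\em admissible} if every branch vertex $v$ satisfies
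\begin{equation}\label{eq:adm}
\sum_i\gamma(t_i)\le\kappa-\frac{\deg v-3}{q-1}+\sum_jh(m_j),
\end{equation}
where the $t_i$ are the labels at $v$ and the $m_j$ are the lengths of the pendant paths at $v$.

\begin{lm}\label{label}
A nontrivial graph $G$ has $\rho(G)\le\lambda_\ell$ if and only if it has an admissible labeling. In that case we can choose the labeling together with a positive vector $f$ such that, on each internal path $v_0\dots v_L$ with label $t$ at $v_0$, the value $f(v_i)$ is proportional to $\cosh((t-i)\theta)$.
\end{lm}
\pf Suppose $\rho(G)\le\lambda$. There is a positive vector $f$ with $Af\le\lambda f$, and with equality at all vertices of degree at most $2$. Indeed, take the Perron vector if $\rho(G)=\lambda$. Otherwise apply $(\lambda I-A)^{-1}$ to the indicator vector of the branch vertices.

On a pendant path of length $m$, the value of $f$ at distance $i$ from the branch vertex is proportional to $\sinh((m+1-i)\theta)$. On an internal path, $f(v_i)=\alpha x^i+\alpha'x^{-i}$. Suppose $\alpha\le0$. Then $f(v_{L-1})\ge xf(v_L)$. Each other neighbor of $v_L$ has value at least $f(v_L)/\lambda$, so $\lambda\ge x+2/\lambda$. This means $\lambda\ge2x$, which is false. Hence $\alpha>0$, and likewise $\alpha'>0$. So $f(v_i)$ is proportional to $\cosh((t-i)\theta)$ for some real $t$, and we use the labels $t$ and $L-t$. The identities
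$$\frac{\cosh((t-1)\theta)}{\cosh(t\theta)}=\frac1x+\Big(x-\frac1x\Big)\gamma(t),\qquad
\frac{\sinh(m\theta)}{\sinh((m+1)\theta)}=\frac1x-\Big(x-\frac1x\Big)h(m)$$
turn the inequality $(Af)(v)\le\lambda f(v)$ into (\ref{eq:adm}).

Conversely, given an admissible labeling, put these hyperbolic functions on the individual paths. For an edge $uv$, let $\omega_{uv}$ be the value at $v$ divided by the value at $u$, taken on the path containing $uv$. Then $\omega_{uv}\omega_{vu}=1$, and $\sum_v\omega_{uv}\le\lambda$ for all $u$. So every real vector $y$ satisfies
$$y^TAy\le\sum_{uv\in E}(\omega_{uv}y_u^2+\omega_{vu}y_v^2)\le\lambda\|y\|^2.$$
\qed

The last step is the weighted labeling argument of Lu and Man \cite{LM}. For the $\ell$-subdivision of a cubic multigraph, the labels $\ell/2$ give equality in (\ref{eq:adm}). The functions on the paths then form a positive eigenvector, so the spectral radius is $\lambda_\ell$, as stated in the introduction.

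\begin{lm}\label{suff}
Let $G$ be nontrivial with maximum degree $3$. For a branch vertex $v$, let $m_v$ be the length of a shortest pendant path at $v$ (or $\infty$ if there is none), and put $t_v=\min\{\ell/2,m_v+2\}$. If every internal path, with ends $u$ and $v$, has length at least $t_u+t_v$, then $\rho(G)\le\lambda_\ell$.
\end{lm}
\pf Choose a labeling whose labels at $v$ are at least $t_v$. It is admissible because $3\gamma(\ell/2)=\kappa$ and $2\gamma(m+2)<h(m)$. \qed

The next lemma should be compared with Simi\'c's work on bicyclic graphs \cite{Si}.

\begin{lm}\label{cyc}
Let $G$ have order $n$, with $\beta=\beta(G)\ge2$ and $\rho(G)\le\lambda_\ell$. Then $n\ge(3\ell-1)(\beta-1)$. If equality holds, then $G$ is the $\ell$-subdivision of a cubic multigraph.
\end{lm}
\pf Delete leaves repeatedly to get a graph $H$ with no leaves, and take an admissible labeling of $H$. Since $q<3$, condition (\ref{eq:adm}) excludes degrees above $3$. So $H$ has $2\beta-2$ branch vertices. At each of them $\sum\gamma(t_i)\le3\gamma(\ell/2)<1/2$. The labels are therefore positive, and convexity gives $\sum t_i\ge3\ell/2$, with equality only if each $t_i$ is $\ell/2$. Summing, we get $|E(H)|\ge3\ell(\beta-1)$. Finally $n\ge|V(H)|=|E(H)|-(\beta-1)$. \qed

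The following lemma carries the estimates of \cite{LL} on internal path lengths past the threshold $3/\sqrt2$.

\begin{lm}\label{net}
Let $\ell\ge20$ and $s=\lfloor\ell/2\rfloor-5$. Let $G$ be nontrivial, of order $n$ and diameter $D$, with $\rho(G)\le\lambda_\ell$. Then there is a graph $G'$ with at least $n$ vertices, with $\beta(G')=\beta(G)$ and $\rho(G')\le\lambda_\ell$, for which the following hold.
\begin{enumerate}
\item Giving each edge of $G'$ length $1/(2s)$ and suppressing the vertices of degree $2$ produces a network $\Gamma$.
\item $D\le2s\,d(\Gamma)\le D+5$ and $2s\,w(\Gamma)=n+O(1+w(\Gamma))$.
\item If no branch vertex of $G'$ carries two pendant paths, then $G'=G$.
\end{enumerate}
\end{lm}
\pf By (\ref{eq:q}) we have $\kappa<q-2<0.005$. At a vertex $v$ of degree at least $4$, condition (\ref{eq:adm}) gives $\sum h(m_j)>0.99(\deg v-3)$. There are at most $\deg v-1$ terms, with $h(1)<1/3$ and $h(m)<1/7$ for $m\ge2$. So $v$ has degree $4$ and is adjacent to three leaves. Delete one leaf at each such vertex; this does not change the diameter. Take an admissible labeling of the resulting graph. Call a branch vertex a {\em fork} if it carries two pendant paths.

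For a branch vertex $v$, put $r=r(v)=\min\{s,m_v\}$. Since $q>2$ and $1\le r\le s$, we have
\begin{equation}\label{eq:est}
\kappa<3q^{-s-5}<0.1\,q^{-r},\qquad h(r)\le\tfrac23q^{-r},
\end{equation}
and
$$\gamma(r-\tfrac12)>0.82\,q^{-r},\qquad \gamma(r-\tfrac52)>1.47\,q^{-r}.$$
A label $t$ at $v$ satisfies $\gamma(t)\le\kappa+h(r)$ if $v$ is not a fork, and $\gamma(t)\le\kappa+2h(r)$ if it is. Hence $t>r-1/2$ in the first case and $t>r-5/2$ in the second.

At each fork, subdivide the incident edge of the internal path twice, and add $2$ to the label there. This gives a graph $G'$ with an admissible labeling in which each label at $v$ exceeds $r(v)-1/2$. An internal path with ends $u,v$ has integer length greater than $r(u)+r(v)-1$, hence at least $r(u)+r(v)$. This proves item 1, and item 3 is clear.

A shortest path uses the new vertices of at most two forks. So $G'$ has diameter between $D$ and $D+4$, and allowing interior points of edges adds at most $1$. Let $M_0$ be the number of branch vertices of $G'$ with no pendant path. Each of them has radius $1/2$ in $\Gamma$, so $M_0\le2w(\Gamma)/3$. Counting degrees in $G'$ with its pendant paths removed, we see that there are at most $M_0+2$ forks and that $\beta(G')\le M_0/2+1$. Thus $|E(G')|=n+O(1+M_0)$. \qed

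We call $\Gamma$ the {\em network of $G$ at level $\ell$}. If $\ell\to\infty$ while $n/\ell$ stays bounded, item 2 gives
\begin{equation}\label{eq:lim}
w(\Gamma)=n/\ell+o(1),\qquad d(\Gamma)=D/\ell+o(1).
\end{equation}

\subsection{A Moore bound for networks}
Let $\Gamma$ be a network, with $w=w(\Gamma)$ and $d=d(\Gamma)$. The open ball of radius $r_v$ about a vertex $v$ of degree $3$ is a {\em tripod} with three legs of length $r_v$. Distinct tripods are disjoint. Call $v$ and its tripod {\em major} if $r_v=1/2$, and {\em minor} otherwise. At each minor vertex $v$, choose one pendant edge of length $r_v$ and call it the {\em spur} at $v$.

Removing the spurs leaves the {\em skeleton} $\Gamma^*$. Distances in $\Gamma^*$ agree with those in $\Gamma$. The branch points of $\Gamma^*$ are the major vertices, and we regard it as a multigraph by suppressing the points of degree $2$. An edge of $\Gamma^*$ between major vertices has length at least $1$, and a pendant edge at a major vertex has length at least $1/2$.

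Let $S$ be the total length of $\Gamma^*$, and let $M$ be the number of major vertices. Each minor tripod has two legs in $\Gamma^*$, so the total length $w-S$ of the spurs is at most $(S-\frac32M)/2$. That is,
\begin{equation}\label{eq:skel}
w\le\tfrac32S-\tfrac34M.
\end{equation}
If $M=0$, then $\Gamma^*$ is a segment or a circle, and $w\le3d$. Bounds on the length of a general metric graph in terms of its diameter and its numbers of cycles and leaves are given in \cite{ACC}.

Define $\Phi(R)=R$ for $0\le R\le1$ and $\Phi(R)=1+2\Phi(R-1)$ for $R\ge1$. This is the piecewise linear function that equals $2^R-1$ at the integers. Its slope is at least $1$ everywhere, and at least $2$ on $(1,\infty)$.

\begin{lm}\label{cubic}
Let $g\ge2$ be an integer. Let $H$ be a cubic multigraph with edge lengths at least $1$, whose diameter as a metric space is less than $g+1/2$. Then $H$ has at most $e_g=3(2^g-1)$ edges. If equality holds, then $H$ is a generalized $g$-gon of order $2$.
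\end{lm}
\pf Fix a vertex $v$. The midpoint of any edge is at distance less than $g+1/2$ from $v$, so one end of that edge is at most $g-1$ edges away from $v$. Hence every edge is the last edge of a non-backtracking walk from $v$ with at most $g$ edges. There are $3(2^g-1)$ such walks.

If equality holds, then for every $v$ each edge ends exactly one such walk. So there is no cycle with fewer than $2g$ edges, and no edge joins two vertices that are equally many edges away from $v$. Thus $H$ is bipartite, with diameter $g$ and girth $2g$. \qed

\begin{lm}\label{moore}
Every network satisfies $w\le3\Phi(d)$. Moreover, for each integer $g\ge2$ there is $\varepsilon_g>0$ such that the skeleton of every network with $d\le g+\varepsilon_g$ and $w\ge e_g-\varepsilon_g$ is a generalized $g$-gon of order $2$.
\end{lm}
\pf We may assume $w>3d$, so that there is a major vertex. Let $p$ be a point of $\Gamma^*$ outside all tripods, and choose a direction at $p$. Let $W(R)$ be the total length of the tree formed by the non-backtracking paths of length at most $R$ that leave $p$ in this direction. These paths never enter a tripod through a spur.

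We claim that $W(R)\le\frac32\Phi(R)$, and use induction on the largest number of tripods that one such path enters. An initial stretch of length $a$ outside the tripods causes no problem, since $a+\frac32\Phi(R-a)\le\frac32\Phi(R)$. So suppose that the paths enter a tripod of radius $r$ at once.
\begin{itemize}
\item If $R\le2r$, then $W(R)\le\max\{R,2R-r\}\le\frac32R$.
\item If $R>2r$ and the tripod is minor, then $W(R)\le3r+\frac32\Phi(R-2r)\le\frac32\Phi(R)$.
\item If $R>2r$ and the tripod is major, then $W(R)\le\frac32+3\Phi(R-1)=\frac32\Phi(R)$.
\end{itemize}
This proves the claim. Using the two directions at $p$, we get $w\le3\Phi(d)$.

The same argument gives a little more. Suppose the paths first enter a major tripod at distance $a\in[0,\infty]$ from $p$, and put $a'=\min\{a,R\}$. Then $W(R)\le\frac32(a'+\Phi(R-a'))$. For $R\ge2$, this is at most $\frac32\Phi(R)-\frac32\min\{a,1\}$.

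Now suppose $d\le g+\varepsilon$ and $w\ge e_g-\varepsilon$, with $\varepsilon$ small. Take $R=g+\varepsilon$. Let $p$ be the end of any leg of any major tripod, and measure $a$ in the direction away from that tripod. Then
$$e_g-\varepsilon\le w\le3\Phi(g+\varepsilon)-\tfrac32\min\{a,1\}=e_g+3\cdot2^g\varepsilon-\tfrac32\min\{a,1\}.$$
Hence $a=O_g(\varepsilon)$. So $\Gamma^*$ is a cubic multigraph whose edges all have length $1+O_g(\varepsilon)$. By (\ref{eq:skel}), $w\le(1+O_g(\varepsilon))|E(\Gamma^*)|$. For small $\varepsilon$ this forces $|E(\Gamma^*)|\ge e_g$, and Lemma \ref{cubic} applies. \qed

\subsection{Comparison of networks of small diameter}
\begin{lm}\label{small}
Let $\Gamma$ be a network with a major vertex and with $d<5/2$. Then one of the following holds.
\begin{enumerate}
\item $\Gamma^*$ has a leaf or a loop, and $w\le3d$. If $d<3/2$, then $w\le3d-3/2$.
\item $\Gamma^*=X_1$ and $w\le\frac92d-\frac32$.
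\item $\Gamma^*$ is a loopless cubic multigraph on four vertices, and $w\le6d-6<\frac92d-\frac94$.
\item $\Gamma^*=X_2$ and $w\ge\frac32d+6$.
\end{enumerate}
\end{lm}
\pf Suppose that a major vertex $u$ carries, in $\Gamma^*$, a pendant edge of length $b$ or a loop of length $2b$. Then $b\ge1/2$, and the rest of $\Gamma^*$ lies within distance $d-b<2$ of $u$. So every other major vertex is adjacent to $u$. Hence $M\le3$, and $M=1$ if $d<3/2$.

Count the points of the rest of $\Gamma^*$ by their distance from $u$. Each major vertex other than $u$ adds one branch, which starts at distance at least $1$ from $u$ and so contributes length less than $1$. In the pendant case we get $S\le b+2(d-b)+M-1$. In the loop case we get $S\le2b+(d-b)+M-1$, where $b\le d-1/2$. Either way $S\le2d+M-3/2$. Then (\ref{eq:skel}) gives $w\le3d-\frac94+\frac34M$, which is item 1.

Otherwise $\Gamma^*$ is cubic and loopless. By Lemma \ref{cubic}, either $M\in\{2,4\}$ or $\Gamma^*=X_2$.

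If $M=2$, the midpoints of any two edges show that their lengths sum to at most $2d$. So $S\le3d$, and item 2 follows from (\ref{eq:skel}).

If $M=4$, then $\Gamma^*$ is $K_4$ or a $4$-cycle with two opposite edges doubled. Its edges split into three perfect matchings, of total lengths $P_1,P_2,P_3\ge2$. For $K_4$, let $P_3$ be the smallest. In the other case, let $P_3$ belong to the two single edges. Let $uv$ and $u'v'$ be the edges of the $i$th matching. Their midpoints show that $P_i\le2d-2<3$. So every edge is shorter than $2$. The distance between adjacent vertices is therefore the length of a shortest edge joining them, while nonadjacent vertices are at distance at least $2$.

Four routes lead from a point of $uv$ to a point of $u'v'$. The triangle inequality lets us choose the two points so that the routes through $u,u'$ and through $v,v'$ are equally long, and so are the other two. This gives
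$$2d\ge P_i+\min\{{\rm dist}(u,u')+{\rm dist}(v,v'),\ {\rm dist}(u,v')+{\rm dist}(v,u')\}.$$
For $i=1,2$, the right side equals $P_i+P_3$. Hence $S\le4d-P_3\le4d-2$, and item 3 follows from (\ref{eq:skel}).

Finally let $\Gamma^*=X_2$. Put $Y=S-9$ and $P=w-S$, so that $P\le Y/2$ by (\ref{eq:skel}). Any two points of $\Gamma^*$ lie on a cycle of length at most $4+Y$. Therefore
$$d\le2+Y/2+P\le2+\tfrac23(Y+P)=2+\tfrac23(w-9),$$
which is item 4. \qed

\section{Proof of Theorem \ref{T1}}
A complete cubic tree with unit edges is a network, and its ratio $w/d$ can be made arbitrarily large. Lengthening one internal edge brings the ratio continuously down towards $1$. So $\delta$ is finite, and bounded on bounded sets. By Lemma \ref{moore}, $w>3d$ implies $d>1$. Hence the minimum defining $\delta(K)$ is attained, and $\delta(K)\ge1$.

In Parts 1 and 2 we assume $n/D\to K$ and write $\delta=\delta(K)$. We show that $\rmin=\lambda_\ell$ with $\ell=(1+o(1))D/\delta$. The formula in the theorem then follows from (\ref{eq:asym}).

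\subsection{Part 1: the lower bound}
Fix $0<d_0<\delta$ and put $\ell=D/d_0$. Suppose that, for infinitely many of the pairs $(n,D)$, some graph of order $n$ and diameter $D$ has $\rho(G)\le\lambda_\ell$. By (\ref{eq:triv}) these graphs are eventually nontrivial. By (\ref{eq:lim}) their networks satisfy $(w,d)\to(Kd_0,d_0)$. So $(Kd_0,d_0)\in\Sigma$, contrary to the definition of $\delta$. Hence $\rmin>\lambda_{D/d_0}$ for large $n$.

\subsection{Part 2: the upper bound}
Fix $\varepsilon\in(0,1)$. Choose $\eta>0$ small in terms of $\varepsilon$ and $K$, and then $\zeta>0$ small in terms of $\eta$ and $K$. Take a network $\Gamma$ with $|w-K\delta|<\zeta$ and $|d-\delta|<\zeta$. Since $w>3d$, it has a major vertex, and that vertex lies on an internal edge. Put $\tau=(1-\eta)D/\delta$ and $\ell=(1-\varepsilon)\tau$.

Replace each pendant edge of length $a$ by a path of length $\lfloor\tau a\rfloor$, and each other edge of length $a$ by a path of length $\lceil\tau a\rceil+4$. Call the resulting graph $F$, and put $R=n-|V(F)|$. Then
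\begin{equation}\label{eq:R}
R=\eta KD+O(\zeta D),\qquad {\rm diam}\,F=(1-\eta)D+O(\zeta D)
\end{equation}
for large $n$, with absolute implied constants.

In the notation of Lemma \ref{suff}, we have $t_v\le\tau r_v+2$ for every $v$, and $t_v\le(1-\varepsilon)\tau/2$. So $F$ satisfies the hypothesis of that lemma. Moreover, an internal path at a major vertex has a spare stretch of length at least $\varepsilon\tau/2$. Along this stretch we may attach up to $\lfloor\varepsilon\tau/12\rfloor$ leaves, six apart, without violating the hypothesis. Since $\eta$ is small, there is room for $R$ leaves.

Let $y,y'$ be vertices at maximum distance in $F$. We define a sequence of subdivisions near $y$.
\begin{itemize}
\item If $y$ is a branch vertex $v$, or lies on a pendant path at $v$, subdivide the three edges at $v$ in rotation. In each round, treat the edges of internal paths first.
\item Otherwise $y$ is an interior vertex of an internal path. Subdivide the two edges at $y$ alternately.
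\end{itemize}
These operations preserve the hypothesis of Lemma \ref{suff}. After $j$ of them, the distance from $y$ to $y'$ has grown by at least $\lfloor j/3\rfloor$.

For $0\le j\le R$, let $F_j$ be obtained from $F$ by making the first $j$ subdivisions and attaching the first $R-j$ leaves. Each $F_j$ has order $n$ and spectral radius at most $\lambda_\ell$. By (\ref{eq:R}) and $K>3$,
$${\rm diam}\,F_0\le{\rm diam}\,F+2<D<{\rm diam}\,F+\lfloor R/3\rfloor\le{\rm diam}\,F_R.$$
Passing from $F_j$ to $F_{j+1}$ raises the diameter by at most $1$. So some $F_j$ has diameter exactly $D$, and $\rmin\le\lambda_\ell$. Since $\varepsilon$ and $\eta$ may be arbitrarily small, the formula for $\rmin$ is proved.

The formula holds for every sequence with $n/D\to K$. A diagonal argument therefore shows that $\delta$ is continuous.

\subsection{Part 3: the function $\delta$}
Call a network {\em reduced} if it has at most two minor vertices. Let $w_0(\Gamma)$ be the length of the part of $\Gamma$ outside the tripods.

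\begin{lm}\label{red}
In the region $w>3d$, the set $\Sigma$ is the closure of the set of points
$$(w(\Gamma)+y,\ d(\Gamma)),\qquad \Gamma\mbox{ reduced},\quad 0\le y\le w_0(\Gamma)/2.$$
\end{lm}
\pf Take a network with $w>3d$, and two points at distance $d$. Delete all spurs except the at most two needed to keep these points. The result is a reduced network with the same diameter, and the remaining vertices of degree $3$ keep their radii. If spurs of total length $y$ were deleted, then $w_0$ has grown by $2y$.

Conversely, let $0\le y<w_0(\Gamma)/2$. For any $\xi>0$, we can place new minor tripods, of radii at most $\xi$ and with radii summing to $y$, in the part of $\Gamma$ outside the old tripods. This increases $w$ by $y$ and $d$ by at most $2\xi$. \qed

If $d\le d_0$, then $M\le2w/3\le2\Phi(d_0)$ by Lemma \ref{moore}. So reduced networks of bounded diameter have only finitely many underlying multigraphs. Fix one of them. The distance between two points is a minimum of finitely many integer linear forms in the edge lengths and the positions of the points. The radii and the network conditions are also piecewise linear.

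By Fourier--Motzkin elimination, the part of $\Sigma$ with $3d<w$ and $d<d_0$ is thus described by an effectively computable finite union of rational polygons. An inequality $\alpha w+\alpha'd\ge\alpha''$ at the point $(Kd,d)$ reads $\alpha K+\alpha'\ge\alpha''/d$, which is linear in $(K,1/d)$. Hence $1/\delta$ is piecewise linear with rational coefficients on compact intervals, and it can be computed there. \qed

\section{Proofs of Theorems \ref{T2} and \ref{T3}}
\subsection{The range $2n/9\le D<n/3$}
\noindent{\bf Proof of Theorem \ref{T2}.} Give the edges of $X_1$ length $d\ge1$. This network has diameter $d$, length $3d$ and $w_0=3(d-1)$. So $(\frac92d-\frac32,d)\in\Sigma$ for $d>1$, by Lemma \ref{red}.

Next give the edges of $X_2$ unit length, except for one edge of length $1+2r$ with a spur of length $r$ at its midpoint. Here $0\le r\le1/4$, and there is no spur if $r=0$. This network has $w=9+3r$ and $d=2+2r$, so $w=\frac32d+6$. These two families give
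\begin{equation}\label{eq:delta}
\delta(K)\le\frac3{9-2K}\quad(3<K\le3.9),\qquad \delta(K)\le\frac{12}{2K-3}\quad(3.9\le K\le4.5).
\end{equation}
Both bounds are at most $5/2$, with equality only at $K=3.9$.

Conversely, suppose $(Kd,d)\in\Sigma$ with $K>3$ and $0<d<5/2$. By Lemma \ref{small}, either $(9-2K)d\ge3$ or $(2K-3)d\ge12$. So equality holds in (\ref{eq:delta}), and Theorem \ref{T1} gives the two formulas.

Now let $K\ne3.9$, and let $G$ be a minimizer. Its spectral radius is $\lambda_\ell$ with $\ell=(1+o(1))D/\delta(K)$. By (\ref{eq:lim}), its network at level $\ell$ has $(w,d)\to(K\delta(K),\delta(K))$, where $\delta(K)<5/2$. For large $n$, the only case of Lemma \ref{small} compatible with this limit is item 2 if $K<3.9$, and item 4 if $K>3.9$. The skeleton then has no leaf, so $G'=G$ by item 3 of Lemma \ref{net}. \qed

\subsection{Uniform subdivisions}
\noindent{\bf Proof of Theorem \ref{T3}, item 1.} Any two vertices of the $\ell$-subdivision of $X_g$ lie on a cycle of length $2g\ell$, and two branch vertices opposite on such a cycle are at distance $g\ell$. So this graph has the stated order and diameter. Its spectral radius is $\lambda_\ell$.

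Let $G$ be any graph with these parameters and with $\rho(G)\le\lambda_\ell$. It is nontrivial by (\ref{eq:triv}). Its network at level $\ell$ has $w=e_g+o(1)$ and $d=g+o(1)$.

If $g\ge2$, Lemma \ref{moore} shows that the skeleton is $X_g$. Then $\beta(G)=2^g$, so equality holds in Lemma \ref{cyc}. Hence $G$ is the $\ell$-subdivision of $X_g$.

Let $g=1$, and suppose first that there is no major vertex. The skeleton cannot be a segment, as that would give $w\le3d/2$. So $G=G'$ is a cycle, of length $c$ say, with at least one pendant path. Then $c\le2D-1$, and (\ref{eq:skel}) gives $n\le3c/2\le3D-3/2$. This contradicts $n=3D-1$. So there is a major vertex. Item 1 of Lemma \ref{small} is impossible, and the other items give $\beta(G)\ge2$. Lemma \ref{cyc} now forces $\beta(G)=2$, with equality. So the skeleton is $X_1$, and $G$ is its $\ell$-subdivision. \qed

\subsection{The graphs $Q_g(\ell,m)$}
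\noindent{\bf Proof of Theorem \ref{T3}, item 2.} Write $Q=Q_g(\ell,m)$. The cycle $Z$ has no chord, so $Q$ has $e_g\ell+2g+3m+4$ edges. As $\beta(Q)=2^g$, it has the stated order.

Any two vertices outside the pendant path lie on a cycle of length at most $2g(\ell+2)+2m+4$. So the diameter is at most $D=g(\ell+2)+2m+2$. Along $Z$, the distance from the leaf to the middle of the edge opposite the special edge is exactly $D$. Any other route crosses at least $g$ further edges of $X_g$ instead of $g-1$, and it is longer since $\ell\ge3g$. Thus $Q$ has diameter $D$, and
\begin{equation}\label{eq:J}
|E(Q)|-\tfrac32D=(e_g-\tfrac32g)\ell-g+1.
\end{equation}

Take any $c_2<1/4$, and take $c_g=\min\{\varepsilon_g/3,1/4\}$ for $g\ge3$. It is enough to consider a sequence of parameters with $m\to\infty$ and $m\le c_g\ell$, and to show that every minimizer $G$ is eventually isomorphic to $Q$.

\medskip\noindent{\bf Step 1. An upper bound on $\rho(Q)$.} Define the {\em standard labeling} of $Q$ as follows.
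\begin{itemize}
\item At a vertex of $Z$, use $\ell/2+1$ in both directions along $Z$, and $\ell/2-1$ in the third direction.
\item At the other vertices of $X_g$, use $\ell/2$.
\item At the base of the pendant path, use $m+2$ twice.
\end{itemize}
Fix $\xi>0$ and work with $q=q(\ell-\xi)$. Then
$$2\gamma(\ell/2+1)+\gamma(\ell/2-1)=(3+o(1))q^{-\ell/2},\qquad \kappa=(3+o(1))2^{\xi/2}q^{-\ell/2}.$$
Also $3\gamma(\ell/2)<\kappa$ and $2\gamma(m+2)<h(m)$. So the standard labeling is admissible for large $\ell$. It follows that $\rho(G)\le\rho(Q)\le\lambda_{\ell'}$ for some $\ell'=\ell-o(1)$. From now on $q=q(\ell')$.

\medskip\noindent{\bf Step 2. The shape of $G$.} The network of $G$ at level $\ell'$ has $w=e_g+3m/\ell+o(1)$ and $d=g+2m/\ell+o(1)$. Its skeleton is $X_g$. For $g\ge3$ this follows from Lemma \ref{moore}. For $g=2$ it follows from Lemma \ref{small}, because $m/\ell\le c_2<1/4$ gives $d<5/2$ and $w>\frac92d-\frac32$.

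By item 3 of Lemma \ref{net}, $G$ is a subdivision of $X_g$ with a pendant path of length $m_v<s$ at each minor vertex $v$. In particular $|E(G)|=|E(Q)|$.

Fix an admissible labeling of $G$. By (\ref{eq:adm}) and (\ref{eq:est}) all labels are positive, and so they are $O(\ell)$. Since $q-2$ is exponentially small, $q^t=(1+o(1))2^t$ uniformly over the labels. Let $t,t'$ be the labels at a minor vertex $v$. By (\ref{eq:est}) and $q<2.005$,
$$\gamma(t)+\gamma(t')<0.77\,q^{-m_v}<2\gamma(m_v+1).$$
Convexity gives
\begin{equation}\label{eq:minor}
t+t'>2m_v+2.
\end{equation}

\medskip\noindent{\bf Step 3. A weighted count.} Choose two vertices of $G$ at distance $D$. Let $U$ be the set of minor vertices whose pendant paths contain one of them, so $|U|\le2$. Replace each chosen vertex that lies on a pendant path by the base of that path. By Lemma \ref{poly}, the two resulting vertices lie on a subdivided $2g$-cycle, which we again call $Z$. Hence $D\le|Z|/2+\sum_{v\in U}m_v$.

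Give a label weight $c=1/4$ if its internal path lies on $Z$, and weight $c=1$ otherwise. Then
\begin{equation}\label{eq:count}
|E(G)|-\tfrac32D\ \ge\sum_{v\ \rm major}\ \sum_{i=1}^3c_it_i+\sum_{v\ \rm minor}\chi(v).
\end{equation}
Here $\chi(v)=(t+t'-2m_v)/4$ for $v\in U$, and $\chi(v)=c(t+t')+m_v$ for $v\notin U$. By (\ref{eq:minor}), $\chi(v)>1/2$ in the first case and $\chi(v)>2$ in the second.

Let $\psi(y)=y+(2^{-y}-1)/\ln2$. This function is nonnegative, vanishes only at $0$, and tends to infinity as $|y|\to\infty$. At a major vertex, let $t_1^*,t_2^*,t_3^*$ be the standard labels relative to $Z$. They satisfy
$$2^{-t_i^*}=\frac{3c_i}{c_1+c_2+c_3}\,2^{-\ell/2}.$$
Condition (\ref{eq:adm}) gives $\sum2^{-t_i}\le(3+o(1))2^{-\ell/2}$, and therefore $\sum c_i2^{-(t_i-t_i^*)}\le\sum c_i+o(1)$. Equivalently,
\begin{equation}\label{eq:psi}
\sum_ic_it_i\ge\sum_ic_it_i^*+\sum_ic_i\psi(t_i-t_i^*)-o(1).
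\end{equation}
The sum of $c_it_i^*$ over all labels at major vertices is $(e_g-\frac32g)\ell-g$. Combining (\ref{eq:J}), (\ref{eq:count}) and (\ref{eq:psi}), we obtain
\begin{equation}\label{eq:budget}
\sum_{v\ \rm major}\ \sum_ic_i\psi(t_i-t_i^*)+\sum_{v\ \rm minor}\chi(v)\le1+o(1).
\end{equation}

\medskip\noindent{\bf Step 4. The case of equality.} By (\ref{eq:budget}), every minor vertex lies in $U$ and has $t+t'=2m_v+O(1)$. Also every label at a major vertex is $\ell/2+O(1)$. So $|E(G)|=e_g\ell+3\sum m_v+O(1)$, which gives $\sum m_v=m+O(1)$.

Hence some minor vertex $v$ has $m_v\to\infty$ and $m_v\le\ell/4+O(1)$. At this vertex $\kappa=o(h(m_v))$, so (\ref{eq:adm}) gives $2^{-t}+2^{-t'}\le(1+o(1))2^{-m_v-1}$. As in (\ref{eq:psi}),
$$\chi(v)\ge1+\tfrac14\psi(t-m_v-2)+\tfrac14\psi(t'-m_v-2)-o(1).$$
Now (\ref{eq:budget}) shows that there is no other minor vertex, and that all the $\psi$-terms tend to $0$. Every label of $G$ is therefore within $o(1)$ of the corresponding standard label of $Q_g(\ell,m_v)$. Path lengths are integers and $\ell$ is even, so $G\cong Q_g(\ell,m_v)$. Comparing orders gives $m_v=m$. \qed

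\section{Proof of Theorem \ref{T4}}
\subsection{Part 1: the Moore bound}
Keep the notation of Section 2.2. Let $\mu=2^{1/\ell}$, and define $a,b>0$ by $a=qb$ and $x^{a+b}=\mu$. Put
$$\varphi(z)=z^a(1-z)^{-b}\qquad(0<z<1).$$
This function is increasing.

\begin{lm}\label{key}
We have $a+b<1$. If $z_0,z_1,z_2>0$ and $z_0+z_1+z_2\le\kappa$, then $\varphi(z_1)+\varphi(z_2)\le\varphi(1-z_0)$.
\end{lm}
\pf Let $y=(q+1)/(3(q-1))$, so that $2/3<y<1$. By (\ref{eq:q}), $\ell\theta=\ln\frac{1+y}{1-y}\ge2y+\frac23y^3$. Hence
$$\ell\theta\,\frac{q-1}{q+1}=\frac{\ell\theta}{3y}\ge\frac23\Big(1+\frac{y^2}3\Big)>\ln2.$$
Since $a+b=\ln2/(\ell\theta)$, this says that $a+b<(q-1)/(q+1)=(a-b)/(a+b)$. In particular $a+b<1$.

For $z\le1/2$ and $\nu=z/(1-z)\le1$, we get
$$z^2\varphi''(z)/\varphi(z)=(a+b\nu)^2-a+b\nu^2\le(a+b)^2-(a-b)<0.$$
So $\varphi$ is concave on $(0,1/2]$. It therefore suffices to show that
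$$\Psi(z)=\ln\frac{2\varphi(u)}{\varphi(1-z)}\le0\qquad\mbox{for }0<z<\kappa,\mbox{ where }u=\frac{\kappa-z}2.$$
We compute
$$\Psi'=\frac bz+\frac a{1-z}-\frac a{2u}-\frac b{2(1-u)},\qquad
\Psi''=-\frac b{z^2}+\frac a{(1-z)^2}-\frac a{4u^2}+\frac b{4(1-u)^2}.$$
Since $2u\le1-z$ and $z\le2(1-u)$, we have $\Psi''\le0$. At $z=u=\kappa/3$ we have $(1-z)/z=q^{\ell/2}$. At this point $\Psi=\ln(2\mu^{-\ell})=0$, and
$$\Psi'=\frac b2\Big(\frac{2q-1}{1-z}-\frac{q-2}z\Big)=0$$
by (\ref{eq:q}). A concave function lies below its tangent, so $\Psi\le0$. \qed

\noindent{\bf Proof of item 1.} We first reduce to the case in which any two branch vertices are at distance at least $\ell/20$. This is automatic if $\ell\le20$. If $\ell>20$ and $G$ is nontrivial, replace $G$ by the graph $G'$ of Lemma \ref{net} with its spurs removed. The branch vertices are then at least $2s\ge\ell/20$ apart. The diameter grows by at most $4$, and by (\ref{eq:skel}) the order falls by at most a factor of $4$. By (\ref{eq:triv}), we may also assume that the graph is nontrivial.

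Take a labeling and a vector $f$ from Lemma \ref{label}. Let $z_0,\dots,z_{j-1}$ be the values $\gamma(t_i)$ at a branch vertex, in any order. Since $h(m)\le1/(q^2-1)$, condition (\ref{eq:adm}) gives
$$\sum_iz_i\le\frac{q+1-j}{q-1},\qquad z_i\le\kappa+\frac2{q^2-1}=\frac q{q+1}<\frac34.$$
So $j\le3$, and each $z_i$ satisfies $\varphi(z_i)\le4$ and $\varphi(1-z_i)\ge1/4$. Moreover,
\begin{equation}\label{eq:vertex}
\sum_{i\ge1}\varphi(z_i)\le\varphi(1-z_0).
\end{equation}
For $j=2$ this holds because $z_1\le1-z_0$, and for $j=3$ it is Lemma \ref{key}.

Consider an internal path of length $L$, with label $t$ at its end $u$ and label $t'$ at its end $v$. We have $\gamma(t)=x^{-t}/(2\cosh t\theta)$ and $1-\gamma(t)=x^t/(2\cosh t\theta)$. Together with $f(u)/f(v)=\cosh(t\theta)/\cosh(t'\theta)$, this gives
\begin{equation}\label{eq:edge}
f(u)^{a-b}\varphi(\gamma(t))=\mu^{-L}f(v)^{a-b}\varphi(1-\gamma(t')).
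\end{equation}

Let $o$ be a branch vertex at which $f$ is smallest among the branch vertices, and scale $f$ so that $f(o)=1$. Let $T$ be a breadth-first search tree rooted at $o$. For a branch vertex $v\ne o$, let $t$ be the label at the end through which $T$ enters $v$, and put
$$\pi(v)=\mu^{-{\rm dist}(o,v)}f(v)^{a-b}\varphi(1-\gamma(t))\ \ge\ \tfrac14\mu^{-{\rm dist}(o,v)}.$$
By (\ref{eq:vertex}) and (\ref{eq:edge}), the sum of $\pi$ over the branch vertices that directly follow $v$ in $T$ is at most $\pi(v)$. The corresponding sum for $o$ is at most $12$. So if $B$ is a set of branch vertices other than $o$, none an ancestor of another, then
$$\sum_{v\in B}\mu^{-{\rm dist}(o,v)}\le48.$$

The branch vertices other than $o$ whose distance from $o$ lies in $(y-\ell/20,y]$ form such a set. So there are at most $48\mu^y$ of them. Summing a geometric series with ratio $2^{-1/20}$, we find $O(\mu^y)$ branch vertices within distance $y$ of $o$. All degrees are at most $5$, and $T$ can branch only at branch vertices. Hence level $y$ of $T$ has $O(\mu^y)$ vertices. Therefore $n=O(\mu^D/(\mu-1))=O(\ell\,2^{D/\ell})$. \qed

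\subsection{Part 2: the bounds on $\rmin$}
Let $C_0$ be the constant obtained in Part 1. Choose $C$ large in terms of $C_0$ and $C_1$, and then $k_0$ large in terms of $C$. If $\rmin\le\lambda_{\ell_1}$, then
$$n\le C_0\ell_12^{D/\ell_1}=C_02^{-C}\frac{k}{k+\log_2k-C}\,n<n,$$
a contradiction. This proves the lower bound.

For the upper bound, write $\ell=\ell_2$ and $k'=k+2\log_2k+C$. Then $k'\le D/\ell<2k'$. Let $N$ be the largest even integer with $(3\ell-1)N/2\le n-2D$, and put $R=n-(3\ell-1)N/2$. Then $2^k\le N\le4k2^k$ and $2D\le R<2D+3\ell$. By Lemma \ref{rand}, there is a cubic graph $H$ on $N$ vertices with diameter at most $k'-9\le2k$. Its $\ell$-subdivision has $n-R$ vertices.

Choose $\lceil R/\ell\rceil\le9k$ edges of $H$ at pairwise distances at least $k/3$. A greedy choice works, since each chosen edge excludes only $O(2^{k/3})$ others. A shortest path of $H$ contains at most seven chosen edges. Insert the $R$ missing vertices as further subdivision vertices on these edges, at most $\ell$ on each. The resulting graph has order $n$ and diameter at most $(k'-9+7+2)\ell\le D$.

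Now move the $R$ extra vertices, one at a time, onto a single edge of $H$. Each move is a contraction followed by a subdivision, so it raises the diameter by at most $1$. The final graph has an internal path of length at least $2D$, and hence has diameter at least $D$. So one graph in the sequence has diameter exactly $D$. All its internal paths have length at least $\ell$, and Lemma \ref{suff} gives $\rmin\le\lambda_\ell$.

If $D/\log n\to\infty$ and $n/D\to\infty$, then $\ell_1\sim\ell_2\sim D/k\to\infty$. The last assertion of the theorem follows from (\ref{eq:asym}). \qed

\end{document}
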